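\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Weighted points on $\bbP^1$ and K3 surfaces]
{The Deligne--Mostow ball quotients which are moduli spaces of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that exactly 69 of the 78 arithmetic ball quotients in the Deligne--Mostow list are moduli spaces of $K3$ surfaces, where any level structure on the cohomology is allowed. Seven others are finite covers of such moduli spaces, given by non-congruence subgroups. The last two are not even commensurable with one. This settles a problem of Kond\=o and a conjecture of Dolgachev and Kond\=o.
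\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine the weights $\mu$ in the Deligne--Mostow list for which the moduli space of $\mu$-weighted points on $\bbP^1$ is uniformized by periods of $K3$ surfaces (Theorem \ref{Main}). The model is Kond\=o's theorem \cite{K1} for $\mu=(2,2,2,2,2)/5$: the periods of certain $K3$ surfaces with an automorphism of order 5 identify the moduli space of five ordered points with a ball quotient $\calB/\Gamma'$. Here $\Gamma'$ comes from the isometries of the $K3$ lattice which commute with the automorphism and fix its invariant lattice. Kond\=o asked at the end of \cite{K1} whether the arithmetic groups in the list with denominator $d>6$ are related to $K3$ surfaces as well. Dolgachev and Kond\=o \cite{DK} conjectured that all the arithmetic Deligne--Mostow quotients are moduli spaces of $K3$ surfaces (see also the introduction of \cite{ZZ}).

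The list has 78 arithmetic members with at least five points. For 70 of them we prove the analogue of Kond\=o's theorem, with explicit $K3$ surfaces carrying an automorphism of order $d$ and with the same definition of $\Gamma'$ (Theorem \ref{uniform}). In 64 cases $\Gamma'$ is exactly the Deligne--Mostow group $\Gamma_\mu$; in the other six some points become unordered. The key step is to recover the points from the $K3$ surface, by a computation of intersection numbers on a rational surface (\S\ref{invariant}). We then decide the remaining 14 weights by reducing the monodromy modulo 2 and 3 (\S\ref{congruence}). The outcome is that $\calB/\Gamma_\mu$ is a moduli space of $K3$ surfaces, in the sense of \ref{defK3}, with precisely nine exceptions. Writing exponents for repeated entries, they are
\begin{gather}
\begin{gathered}
(7^2,2^5)/12,\quad (7^2,4,2^3)/12,\quad (7^2,4^2,2)/12,\quad (5^4,4)/12,\\
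(5^3,3^3)/12,\quad (6,5^3,3)/12,\quad (10,7^3,5)/18,
\end{gathered}\label{seven}\\[1ex]
(26,19,5^3)/30,\quad (22,11,9^3)/30.\label{two}
\end{gather}
For the weights \eqref{seven} the ball quotient is a finite cover of a moduli space of $K3$ surfaces, but $\Gamma_\mu$ is not a congruence group. For the weights \eqref{two} the hypergeometric functions are not periods of $K3$ surfaces, even after a finite base change. So the answer to Kond\=o's question is positive if and only if $d\neq30$.

Let us compare this with earlier work. Isomorphisms of the above kind for several weights with $d\le 6$ are in \cite{K1}, \cite{K2}, \cite{K3}, \cite{DGK}, \cite{ZZ}, and for $d=5$ the group $\Gamma_\mu$ was identified as a congruence group in \cite{YY}. The closest result for general $d$ is due to Moonen \cite{Mn}, who builds on \cite{K1} and on Garbagnati--Penegini \cite{GP}. He lists 144 families of $K3$ surfaces birational to cyclic quotients of products of two curves, and proves that their period maps are quasi-finite and dominant onto ball quotients. Our surfaces come from the same construction, except that one curve may be disconnected, and we claim no novelty for them. What we add is the exact determination of the groups, the treatment of the weights that our table of surfaces omits, and the negative results. The commensurabilities in \S\ref{relations} are due to Sauter \cite{Sa}, Deligne--Mostow \cite{DM2} and Yu--Zheng \cite{YZ}. The uniformization theorem of Deligne and Mostow is used throughout.

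We write $L$ for the even unimodular lattice of signature $(3,19)$, $A_T=T^*/T$ for the discriminant group of a lattice $T$, and $\varphi$ for Euler's function. When $d$ is fixed, we put $\zeta=e^{2\pi\sqrt{-1}/d}$, $R=\bbZ[\zeta]$ and $K=\bbQ(\zeta)$, and $K_0$ is the maximal real subfield of $K$.

\section{Weighted points on $\bbP^1$}

\subsection{The Deligne--Mostow theory}\label{DMtheory}
A {\it weight} is a tuple $\mu=(\mu_i)=(a_1,\dots,a_n)/d$ with $n\ge5$, $0<\mu_i<1$, $\sum\mu_i=2$ and least common denominator $d$. Let $U\subset\bbC^n$ be the set of tuples $x$ of distinct points. Let $P_\mu$ be the quotient by $\PGL(2)$ of the set of $\mu$-stable points of $(\bbP^1)^n$, and let $\Sigma_\mu\subset S_n$ be the stabilizer of $\mu$. For $x\in U$ consider the smooth projective curve
$$C_x:\ y^d=\prod(z-x_i)^{a_i}.$$
The eigenspace of $H^1(C_x,\bbC)$ containing $dz/y$ is $V\otimes_K\bbC$, where $V$ is a hermitian space over $K$ of signature $(1,n-3)$. The class of $dz/y$ defines a multivalued period map to the ball $\calB$ of positive lines. For $\Sigma\subset\Sigma_\mu$ let $\Gamma_{\mu,\Sigma}\subset\PU(1,n-3)$ be its monodromy group over $U/\Sigma$, and put $\Gamma_\mu=\Gamma_{\mu,\{1\}}$.

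The {\it Deligne--Mostow list} consists of the weights such that, whenever $i\ne j$ and $\mu_i+\mu_j<1$, the number $(1-\mu_i-\mu_j)^{-1}$ lies in $\bbZ$, or in $\frac12\bbZ$ if $\mu_i=\mu_j$. Let $\Sigma_0$ be generated by the transpositions $(ij)$ for which this number is not an integer. We use the following results of \cite{DM}, \cite{Mo} for $\mu$ in the list.

\smallskip
(a) If $\Sigma_0\subset\Sigma\subset\Sigma_\mu$, then $\Gamma_{\mu,\Sigma}$ is a lattice and the period map extends to an isomorphism $P_\mu/\Sigma\cong\calB/\Gamma_{\mu,\Sigma}$.

(b) If $\mu_i+\mu_j<1$, the divisor $x_i=x_j$ is $P_{\mu'}$, where $\mu'$ is obtained by adding these two entries. It corresponds to the mirror of a reflection in $\Gamma_\mu$, and the period map restricts on it to that of $\mu'$.

(c) If $\Gamma_\mu$ is arithmetic, it is commensurable with the image of $\SU(\Lambda)$ for any $R$-lattice $\Lambda\subset V$.

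\smallskip
The half twists belonging to the generators of $\Sigma_0$ act as reflections of odd order, so they are powers of their squares. Hence $\Gamma_{\mu,\Sigma_0}=\Gamma_\mu$, and (a) gives
$$P_\mu/\Sigma_0\cong\calB/\Gamma_\mu,\qquad \Gamma_{\mu,\Sigma}/\Gamma_\mu\cong\Sigma/\Sigma_0 .$$
The list has 94 members, of which 78 are arithmetic (\cite{Th}, Appendix). These are the 70 weights of Table 1 below, the two weights \eqref{two}, and
\begin{gather*}
(5^3,3^3)/12,\quad (10,5,3^3)/12,\quad (8,5^2,3^2)/12,\\
(11,8^3,1)/18,\quad (10^2,7^2,2)/18,\quad (10,7^3,5)/18.
\end{gather*}
From now on all weights are among these 78.

\subsection{Congruence groups}\label{defcong}
Let $\SU(\Lambda)[N]$ be the kernel of the action of $\SU(\Lambda)$ on $\Lambda/N\Lambda$. A subgroup of $\PU(1,n-3)$ is a {\it congruence group} if it contains the image of $\SU(\Lambda)[N]$ for some $N\geq 1$. This does not depend on $\Lambda$. In particular, if a subgroup of $\Gamma_{\mu,\Sigma}$ is a congruence group, then so is its normal core.

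Suppose that two weights have the same field $K$, and that an isomorphism of their balls makes their groups commensurable. Lattices are Zariski dense, so this projective transformation is determined by the isomorphism which it induces between subgroups of finite index. It is therefore fixed by ${\rm Aut}(\bbC/K)$, that is, defined over $K$. Thus the two notions of congruence group agree.

\subsection{Moduli spaces of $K3$ surfaces}\label{defK3}
Let $W\subset L\otimes\bbC$ be a totally isotropic subspace on which $\langle w,\bar w\rangle$ has signature $(1,n-3)$. Its positive lines form a ball $\calB(W)$ inside the period domain of $K3$ surfaces. Let $\Gamma_W[N]$ be the image in $\PU(W)$ of
$$\{g\in O(L): g(W)=W,\ g\equiv1 \bmod N\},$$
and put $\Gamma_W=\Gamma_W[1]$. We call a ball quotient $\calB/\Gamma$ a {\it moduli space of $K3$ surfaces} if, for some $W$, some $N$ and some isomorphism $\calB\cong\calB(W)$,
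$$\Gamma_W[N]\subset\Gamma\subset\Gamma_W .$$
This includes the period spaces of lattice polarized $K3$ surfaces with a non-symplectic cyclic group action considered in \cite{DK}, \S11. It also allows an arbitrary level structure on $H^2$.

\section{$K3$ surfaces associated to weighted points}\label{surfaces}

In \S\S\ref{surfaces}--\ref{ball} the weight $\mu$ is taken from Table 1, which attaches to it three integers with $b_1+b_2+b_3=d$. We put $c_i=d-a_i$. The last column and the stars are explained in Lemma \ref{curves} and in \ref{sigma1}.

\begin{table}[ht]
\caption{}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|c|l}
$d$&$(a_i)$&$(b_j)$&$pc_i+qb_j=d$\\ \hline
3&both weights&$(1,1,1)$&$c_i+a_i\cdot1$\\
4&all 6 weights&$(1,1,2)$&$c_i+a_i\cdot1$\\
6&all 34 weights&$(1,2,3)$&$c_i+a_i\cdot1$\\ \hline
5&$(2^5)$&$(1,2,2)$&$3+2$\\ \hline
8&$(3^5,1),\ (6,3^3,1),\ (4,3^4)$&$(1,3,4)$&$5+3,\ [7+1]$\\ \hline
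8&$(5^2,2^3)$&$(2,2,4)$&$2\cdot3+2,\ 6+2$\\ \hline
9&$(4^4,2)$&$(2,3,4)$&$5+2\cdot2,\ 5+4,\ [7+2]$\\ \hline
10&$(7,4^3,1)$&$(1,4,5)$&$2\cdot3+4,\ 6+4,\ [9+1]$\\ \hline
10&$(3^6,2),\ (6,3^4,2),\ (5,3^5),\ (8,3^4),$&$(2,3,5)$&$7+3,\ 4+2\cdot3,\ [8+2]$\\
&$(9,3^3,2),\ (6^2,3^2,2),\ (6,5,3^3)$&&\\ \hline
12&$(8,5^3,1)$&$(1,5,6)$&$7+5,\ [11+1]$\\ \hline
12&$(9,7,2^4),\ (11,7,2^3),\ (9^2,2^3),$&$(2,4,6)$&$2\cdot5+2,\ 10+2,\ 8+4$\\
&$(9,7,4,2^2),\ (7^2,2^5)^*,\ (7^2,4,2^3)^*,$&&\\
&$(7^2,6,2^2)^*,\ (7^2,4^2,2)^*$&&\\ \hline
12&$(5^4,4)^*,\ (6,5^3,3)^*$&$(3,4,5)$&$7+5,\ [8+4],\ [9+3]$\\ \hline
14&$(11,5^3,2),\ (8,5^4)$&$(2,5,7)$&$9+5,\ 3\cdot3+5,$\\
&&&$[12+2],\ [2\cdot6+2]$\\ \hline
18&$(14,13,3^3)$&$(3,6,9)$&$15+3,\ 3\cdot4+6,\ 3\cdot5+3$
\end{tabular}
\end{table}

\subsection{A cyclic cover of $\bbP^1\times\bbP^1$}\label{cover}
Fix distinct $u_1,u_2,u_3\in\bbC$. For $x\in U$ let $Z_x$ be the normal cyclic cover of $Q=\bbP^1\times\bbP^1$ given by
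\begin{equation}\label{surface}
w^d=\prod_{i=1}^n(z-x_i)^{a_i}\prod_{j=1}^3(u-u_j)^{d-b_j}.
\end{equation}
It has cyclic quotient singularities. Let $\tilde Z_x$ be its minimal resolution. The automorphism $\sigma:w\mapsto\zeta^{-1}w$ multiplies $\omega=dz\wedge du/w$ by $\zeta$. Put $F_i=\{z=x_i\}$ and $G_j=\{u=u_j\}$. Then $\omega^d$ is a rational $d$-canonical form on $Q$ with divisor $-\sum a_iF_i-\sum(d-b_j)G_j$.

For a prime divisor $E$ on a birational model of $Q$, let $\delta(E)=1+\ord_E(\omega^d)/d$ be its log discrepancy. It is positive, because the poles of $\omega^d$ have normal crossings and order less than $d$. The ramification index $e$ of the cover along $E$ is the denominator of $\ord_E(w^d)/d$, which is also the denominator of $\delta(E)$. The order of $\omega$ along a divisor over $E$ is $e\delta(E)-1$. So this order is zero if and only if $1/\delta(E)\in\bbZ$. We call $E$ {\it good} in this case, and {\it bad} otherwise. Thus $F_i$ is good if and only if $c_i\mid d$, the curve $G_j$ is good if and only if $b_j\mid d$, and all other curves on $Q$ are good.

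\subsection{A rational surface}
The monomial valuation at $F_i\cap G_j$ with coprime positive weights $p,q$ on $z-x_i$, $u-u_j$ has $\delta=(pc_i+qb_j)/d$. Hence the good ones correspond to the solutions of
$$pc_i+qb_j=d$$
in positive, not necessarily coprime, integers. Let $Y=Y_x\to Q$ be the toroidal modification which extracts exactly these divisors, for all $i,j$. It is a projective $\bbQ$-factorial surface. We keep the names $F_i,G_j$ for the proper transforms.

\subsection{Lemma}\label{curves}
{\it
{\rm(1)} On $Y$ every bad $F_i$ has $F_i^2<0$, and every bad $G_j$ has $G_j^2\le-3$. Two of the $G_j$ are bad if $d=5,9$, and at most one otherwise.

{\rm(2)} The bad curves of $Y$ are pairwise disjoint, apart from at most one pair $F_i,G_j$. For this pair $F_i\cdot G_j=1$ and $F_i^2\le-1$.

In particular the intersection matrix of the bad curves is negative definite.
}

\begin{proof}
A solution $(p,q)$ at $F_i\cap G_j$ separates the two curves. It makes this point contribute at most $-p/q$ to $F_i^2$ and at most $-q/p$ to $G_j^2$. The last column of Table 1 displays solutions, with the term $pc_i$ first. There is one for every bad $F_i$. There is also one for every pair of bad curves $F_i,G_j$, except for one pair in which $c_i$ is the number occurring in a bracket. Each weight has at most one such index $i$, and the bracketed solution has $p\ge q$. Finally, for each bad $G_j$ the displayed solutions, counted over all $i$, satisfy $\sum q/p\ge3$.
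\end{proof}

\subsection{Lemma}\label{eigen}
{\it
The $\zeta$-eigenspace of $\sigma^*$ on $H^2(\tilde Z_x,\bbC)$ is $V\otimes_K\bbC$, compatibly with monodromy, and $\omega$ corresponds to $dz/y$. If $e>1$ divides some $b_j$ and no $a_i$, then $\sigma^*$ has no eigenvalue of order $e$.
}

\begin{proof}
Let $D$ be the smooth, possibly disconnected, curve $v^d=\prod(u-u_j)^{d-b_j}$. Setting $w=yv$ shows that $Z_x=(C_x\times D)/(\bbZ/d\bbZ)$. For an eigenvalue of order $e>1$, the eigenspace of $H^2(Z_x)$ is the tensor product of the corresponding eigenspaces of $H^1(C_x)$ and $H^1(D)$. The second factor vanishes if $e$ divides some $b_j$, and is a line otherwise. Over $F_i\cap G_j$ there are $\gcd(d,a_i,b_j)$ points of $Z_x$, and the stabilizer of each of them preserves every curve of its resolution. So the exceptional curves contribute eigenvalues of order $e$ only if $e$ divides some $a_i$. Since $\omega=(dz/y)\wedge(du/v)$, both assertions follow.
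\end{proof}

\subsection{Proposition}\label{K3}
{\it
The minimal model $X_x$ of $\tilde Z_x$ is a $K3$ surface, and Lemma \ref{eigen} holds for $X_x$. A divisor lying over $E$ appears as a curve on $X_x$ if and only if $E$ is good.
}

\begin{proof}
By Lemma \ref{curves}, the projection of an ample class of $Y$ orthogonally to the bad curves is a class $H$ with $H^2>0$. Take a smooth model of $Z_x$ which maps to $Y$. On it $\omega$ is holomorphic, and each component of its divisor maps to a bad curve or to a point. These components are orthogonal to the pull-back of $H$, so they span a negative definite lattice by the Hodge index theorem. If the canonical divisor ${\rm div}(\omega)$ is not zero, it therefore has negative degree on one of its components, and this component is a $(-1)$-curve. Contracting it and repeating, we reach a surface $X_x$ on which $\omega$ has no zeros. This also proves the last assertion.

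The $\tilde Z_x$ form a smooth projective family over $U/\Sigma_\mu$. As they are not ruled, so do their minimal models, and $\sigma$ acts on this family. The kernel of $H^2(\tilde Z_x)\to H^2(X_x)$ is invariant under monodromy and does not contain $\omega$. The representation $V\otimes_K\bbC$ is irreducible, so it injects into $H^2(X_x)$. Together with its conjugates and an invariant ample class, it shows that the second Betti number is at least $\varphi(d)(n-2)+1\ge7$. Hence $X_x$ is not an abelian surface, and it is a $K3$ surface.
\end{proof}

\section{The invariant lattice}\label{invariant}

\subsection{The group $\Sigma_1$}\label{sigma1}
Let $m_i$ be the number of good components of the fibre of $Y$ over $z=x_i$. It is the number of triples $(j,p,q)$ with $pc_i+qb_j=d$, increased by one if $c_i\mid d$. Let $\Sigma_1\subset\Sigma_\mu$ be the subgroup fixing every $i$ with $m_i\ge2$. Table 1 shows that a repeated entry $\mu_i$ has $m_i=1$ exactly in the following cases:
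$$\mu_i\in\{\tfrac16,\tfrac3{10},\tfrac5{14}\};\qquad
\mu_i=\tfrac7{12},\ (b_j)=(2,4,6);\qquad \mu_i=\tfrac5{12},\ (b_j)=(3,4,5).$$
The first case accounts for $\Sigma_0$. So $\Sigma_1=\Sigma_0$ for the 64 weights without a star, and $\Sigma_1\supsetneq\Sigma_0$ for the six starred weights.

Let $M_x\subset H^2(X_x,\bbZ)$ be the $\sigma$-invariant lattice. For a good curve $E$ on $Y$, let $[E]\in M_x$ be the class of the sum of the curves of $X_x$ over $E$. Let $\Phi\subset Y$ be a general fibre of $z$.

\subsection{Lemma}\label{trivial}
{\it
The monodromy over $U/\Sigma_1$ acts trivially on $M_x$.
}

\begin{proof}
The invariant part of $H^2(\tilde Z_x,\bbQ)$ is spanned by the fibres of $z$ and $u$ and the orbit sums of exceptional curves. By Proposition \ref{K3}, $M_x\otimes\bbQ$ is thus spanned by the two fibre classes and the classes $[E]$ of the exceptional curves of $Y\to Q$. A loop with permutation $s\in\Sigma_1$ fixes the fibre classes. It takes the class of a curve over $F_i\cap G_j$ to that of the corresponding curve over $F_{s(i)}\cap G_j$. If $s(i)\neq i$, each of these curves is the only good component of its fibre, and their classes are the same multiple of $[\Phi]$.
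\end{proof}

We may therefore identify all $M_x$, $x\in U$, with one lattice $M$. Summing a relatively ample class over the powers of $\sigma$, we get an element of $M$ which is ample on every $X_x$.

\subsection{Proposition}\label{recover}
{\it
Let $f:X_x\to X_{x'}$ be an isomorphism which commutes with $\sigma$ and induces the identity of $M$. Then $x$ and $x'$ have the same image in $P_\mu/\Sigma_1$.
}

\begin{proof}
We begin with a remark. Suppose that $E,E'$ are good curves on $Y$ with $[E]=[E']$. The difference of the two divisors on the $K3$ surface is the divisor of an eigenfunction $\psi$ of $\sigma$. The divisor of $\psi^d$ on $Y$ then gives a numerical equivalence
\begin{equation}\label{num}
E'\equiv rE+\sum k_jG_j+\sum l_iF_i\qquad(r>0),
\end{equation}
with rational coefficients, where the sums are over bad curves only.

{\it Step} 1. Let $\bar f$ be the birational map of $Q$ induced by $f$, and let $\Phi'\subset Y_x$ be a general fibre of $z\circ\bar f$. Then $[\Phi']=[\Phi]$, and \eqref{num} holds for $E=\Phi$, $E'=\Phi'$ with $r=1$. The curve $\Phi'$ meets all bad curves non-negatively. If a bad $G_j$ meets no other bad curve, then $0\le 1+k_jG_j^2$, so $k_j\le1/3$. Suppose that it meets a bad $F_i$ and that $k_j>0$. From $0\le k_j+l_iF_i^2$ we get $l_i\le k_j$, and then
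$$0\le 1+k_jG_j^2+l_i\le1-2k_j .$$
By Lemma \ref{curves} the non-negative integer $\Phi'\cdot\Phi=\sum k_j$ is at most $\frac12+\frac13$. So it is zero, and $\bar f$ preserves the ruling given by $z$.

{\it Step} 2. The map $\bar f$ pulls back the form $\omega^d$ of $x'$ to a constant multiple of that of $x$. On the generic fibre of $z$ it is thus a projective transformation permuting $u_1,u_2,u_3$, and it does not depend on $z$. Hence $\bar f$ is an automorphism of $Q$. Comparing poles, we find $s\in\Sigma_\mu$ such that $\bar f$ takes $x_i$ to $x'_{s(i)}$ for all $i$. Moreover $\bar f$ lifts to an isomorphism $Y_x\cong Y_{x'}$.

{\it Step} 3. Suppose that $s(i)\ne i$ and $m_i\ge2$. Take a good component of the fibre of $Y_{x'}$ over $x'_{s(i)}$. Let $E\subset Y_x$ be the corresponding component over $x_{s(i)}$, and let $E'\subset Y_x$ be its inverse image under $\bar f$, which lies over $x_i$. Then $[E]=[E']$. Intersecting \eqref{num} with $\Phi$ gives $\sum k_j=0$.

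We claim that all $k_j$ vanish. This is clear unless $d=5$ or $9$. In these cases choose $h\neq i,s(i)$ with $a_h=a_i$. For each of the two bad $G_j$ there is a single exceptional curve $E_j$ joining it to $F_h$. Intersecting \eqref{num} with $E_j$ gives $k_j\,G_j\cdot E_j+l_h\,F_h\cdot E_j=0$. So the two numbers $k_j$ have the same sign, and the claim follows.

Now \eqref{num} is a relation between components of fibres. By Zariski's lemma its part over $x_i$ is a multiple of the whole fibre. But this part contains $E'$ and no other good component, which contradicts $m_i\ge2$. Therefore $s\in\Sigma_1$.
\end{proof}

\section{A complex ball uniformization}\label{ball}

\subsection{The period domain and the arithmetic group}
Fix $o\in U$ and identify $H^2(X_o,\bbZ)$ with $L$. Let $\rho=\sigma^*$, so that $M=L^\rho$, and let $W$ be the $\zeta$-eigenspace of $\rho$. It is totally isotropic. Let $T\subset L$ be the primitive sublattice whose complexification is the sum of the Galois conjugates of $W$. Through $\rho$ it is a hermitian $R$-lattice, with a $K$-valued form whose trace is the cup product. By Proposition \ref{K3} we can identify $\calB(W)$ with $\calB$, and $T\otimes\bbQ$ with $V$ up to scaling the form. The period map $x\mapsto\bbC\omega$ of the $K3$ surfaces then becomes the map of \ref{DMtheory}. In particular $\Gamma_{\mu,\Sigma_\mu}\subset\Gamma_W$. Let $\Gamma'$ be the image in $\PU(W)$ of
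$$\{g\in O(L): g\rho=\rho g,\ g|M=1\}.$$

\subsection{Theorem}\label{uniform}
{\it
For each of the $70$ weights of Table $1$ we have $\Gamma'=\Gamma_{\mu,\Sigma_1}$. The period map of the pairs $(X_x,\sigma)$ extends to a $\Sigma_\mu/\Sigma_1$-equivariant isomorphism
$$P_\mu/\Sigma_1\longrightarrow\calB/\Gamma' .$$
For the $64$ weights without a star, $\Gamma'=\Gamma_\mu$.
}

\begin{proof}
Lemma \ref{trivial} gives $\Gamma_{\mu,\Sigma_1}\subset\Gamma'$. Conversely, let $g\in O(L)$ commute with $\rho$ and fix $M$ pointwise. Mark the surfaces $X_x$ by parallel transport along paths in $U$. By \ref{DMtheory} (a) their periods fill a dense open set $\calB^0\subset\calB$. Let $p\in\calB^0\cap g^{-1}\calB^0$, and let $X_x$, $X_{x'}$ be marked surfaces with periods $p$, $g(p)$. Then $g$ defines a Hodge isometry between their cohomology lattices. It commutes with $\sigma^*$ and is the identity on $M$, so it takes an ample class to an ample class. By the Torelli theorem \cite{PS} it is induced by a unique isomorphism, which commutes with $\sigma$. Proposition \ref{recover} now shows that $g(p)\in\Gamma_{\mu,\Sigma_1}\cdot p$. The group $\Gamma_{\mu,\Sigma_1}$ is countable, so by Baire's theorem $g$ agrees with one of its elements on an open set, and hence on $\calB$. Thus $\Gamma'=\Gamma_{\mu,\Sigma_1}$. The other assertions follow from \ref{DMtheory} and \ref{sigma1}.
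\end{proof}

For $\mu=(2^5)/5$ we have $\Sigma_1=\{1\}$ and $\Sigma_\mu=S_5$, and we recover the main theorem of \cite{K1}. In this case \eqref{surface} is the model which is attributed there to Dolgachev.

\subsection{Corollary}\label{level}
{\it
Let $\mu$ be in Table $1$.

{\rm(1)} If $|A_T|$ divides $N$, then $\Gamma_{\mu,\Sigma_1}$ contains the image of $\SU(T)[N]$. So it is a congruence group.

{\rm(2)} If $\Gamma\subset\Gamma_{\mu,\Sigma_\mu}$ is a congruence group, then $\calB/\Gamma$ is a moduli space of $K3$ surfaces.
}

\begin{proof}
(1) An element of $\SU(T)[N]$ acts trivially on $A_T$. So it extends to $L$ by the identity on $T^\perp\supset M$, and the extension commutes with $\rho$.

(2) An isometry of $L$ which preserves $W$ preserves its Galois conjugates. So it induces a unitary transformation of $T$, whose determinant is a root of unity by Kronecker's theorem. If the isometry is congruent to 1 modulo $N\ge3$, this determinant is 1. Hence $\Gamma_W[N]$ lies in the image of $\SU(T)[N]$, and $\Gamma_W[N]\subset\Gamma\subset\Gamma_W$ for suitable $N$.
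\end{proof}

\section{Relations between the monodromy groups}\label{relations}

We need precise forms of some commensurabilities from \cite{Sa}, \cite{DM2}, \cite{YZ}. The idea of deriving them from the two rulings of $\bbP^1\times\bbP^1$ is due to Yu and Zheng \cite{YZ}. We apply it to volumes.

\subsection{Lemma}\label{comm}
{\it
Suppose that $\mu$ and $\nu$ below are in the list, and that the indicated permutation groups contain the respective groups $\Sigma_0$. After an identification of the balls the following hold.

{\rm(1)} If $\mu=(\alpha,\alpha,\beta,\beta,2-2\gamma)$ and $\nu=(1-\alpha,1-\beta,\gamma-\frac12,\gamma-\frac12,1-\gamma)$ with $\gamma=\alpha+\beta$, then $\Gamma_{\mu,\langle(12),(34)\rangle}=\Gamma_{\nu,\langle(34)\rangle}$.

{\rm(2)} If $\mu=(\alpha,\alpha,\alpha,\beta,\beta,\beta)$ and $\nu=(1-\alpha,\frac13+\alpha,\frac16,\frac16,\frac16,\frac16)$, then $\Gamma_{\mu,S_3\times S_3}$ has index $4$ in $\Gamma_{\nu,S_4}$.

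{\rm(3)} If $\mu=(2\alpha,\alpha,\beta,\beta,\beta)$ and $\nu=(1-\alpha,\frac12+\alpha,\frac16,\frac16,\frac16)$, then $\Gamma_{\mu,S_3}$ has index $4$ in $\Gamma_{\nu,S_3}$.

In {\rm(2)} and {\rm(3)} the action on the cosets is the monodromy action on the connected triple covers of $\bbP^1$ simply branched at the last four points of $\nu$.
}

\begin{proof}
The integral $I_\mu=\int_\bbC\prod|z-x_i|^{-2\mu_i}$, where a point at infinity is omitted, is a constant times the hermitian norm of the period vector. So $-\log I_\mu$ is a potential for the complex hyperbolic metric. Suppose that $\Psi:P_\mu/\Sigma\dashrightarrow P_\nu/\Sigma'$ has degree $e$, and that locally $I_\mu$ is $I_\nu\circ\Psi$ times the squared modulus of a holomorphic function. Then $\Psi$ is generically a holomorphic local isometry, so it lifts to an isomorphism of the balls. By \ref{DMtheory} (a), $\Gamma_{\mu,\Sigma}$ becomes a subgroup of index $e$ of $\Gamma_{\nu,\Sigma'}$, and its cosets form the general fibre of $\Psi$.

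Let $f_0(u)$ and $f_\infty(u)$ be the monic polynomials vanishing at the points of weight $\beta$ and $\alpha$ respectively. In (1) we put the fifth point at $u=\infty$. In (3) we count the point of weight $2\alpha$ as a double root of $f_\infty$. In all cases put $\gamma=\alpha+\beta$; it is $2/3$ in (2) and (3). We integrate
$$|z|^{2\alpha-2}\,|zf_\infty(u)-f_0(u)|^{-2\gamma}$$
over $\bbC^2$. Integration in $z$ gives a constant times $|f_\infty|^{-2\alpha}|f_0|^{-2\beta}$, which is the integrand of $I_\mu$. Put $\Delta(z)=\disc_u(zf_\infty-f_0)$. Integration in $u$ gives a constant times
$$|z|^{2\alpha-2}|z-1|^{2\gamma-2}|\Delta(z)|^{1-2\gamma}\ \text{ in (1)},\qquad
|z|^{2\alpha-2}|\Delta(z)|^{-1/3}\ \text{ in (2), (3)},$$
as one sees by moving the roots in $u$ to fixed positions. Up to a power of the modulus of the leading coefficient of $\Delta$, this is the integrand of $I_\nu$, with the first two points at $z=0,\infty$. This defines $\Psi$, and Fubini's theorem gives the required identity.

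The roots of $\Delta$ are the finite branch points of $z=f_0/f_\infty$. In (1) they determine this double cover. Its fibres over $0$ and $\infty$ give back the two pairs of points, and the two points over $1$ are exchanged by the covering involution. So $\Psi$ is birational. In (2) and (3) the fibre of $\Psi$ is in the same way the set of triple covers in the statement. These correspond to the quadruples of transpositions generating $S_3$ with product 1, up to conjugation, and there are four of them.
\end{proof}

\subsection{Remark}\label{hurwitz}
Let $s_1,s_2,s_3$ be the standard generators of the braid group $B_4$. Then $s_i$ fixes the class of quadruples whose $i$-th and $(i+1)$-st entries agree, and permutes the other three classes cyclically. So the above action is given by a homomorphism from $B_4$ to the alternating group $\mathfrak A_4$. It sends each $s_i$ to a 3-cycle, and it is already surjective on $\langle s_1,s_2\rangle$.

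\subsection{Corollary}\label{inclusions}
{\it
We have
\begin{align}
\Gamma_{(5^2,3^2,8)/12,\,S_2\times S_2}&=\Gamma_{(9,7,4,2^2)/12},\label{r1}\\
\Gamma_{(7^2,2^2,6)/12,\,S_2\times S_2}&\supset\Gamma_{(10,5,3^3)/12},\label{r2}\\
\Gamma_{(5^4,4)/12,\,\langle(12),(34)\rangle}&\supset\Gamma_{(7^2,4^2,2)/12},\label{r3}
\end{align}
and the following inclusions of index $4$:
\begin{align}
\Gamma_{(5^3,3^3)/12,\,S_3\times S_3}&\subset\Gamma_{(9,7,2^4)/12},\label{r4}\\
\Gamma_{(10,5,3^3)/12,\,S_3}&\subset\Gamma_{(11,7,2^3)/12},\label{r5}\\
\Gamma_{(10,7^3,5)/18}&\subset\Gamma_{(14,13,3^3)/18}.\label{r6}
\end{align}
The fourth branch point has weight $11/12$ in \eqref{r5} and $14/18$ in \eqref{r6}. Moreover, for $\nu=(10^2,7^2,2)/18$ and for $\nu=(11,8^3,1)/18$,
\begin{equation}\label{r7}
\Gamma_{(4^4,2)/9}\subset\Gamma_\nu\subset\Gamma_{(4^4,2)/9,\,S_4}.
\end{equation}
}

\begin{proof}
Only \eqref{r7} is not a direct instance of Lemma \ref{comm}. Put $\mu=(4^4,2)/9$, $\nu_1=(10^2,7^2,2)/18$ and $\nu_2=(11,8^3,1)/18$. Part (1) gives $\Gamma_{\nu_1}=\Gamma_{\mu,\langle(12),(34)\rangle}$. Exchanging $f_0$ and $f_\infty$ exchanges the two points of weight $10/18$, so $\Gamma_{\nu_1,S_2\times S_2}\subset\Gamma_{\mu,S_4}$. Part (1) applied to $\nu_1$ gives $\Gamma_{\nu_2}\subset\Gamma_{\nu_2,S_2}=\Gamma_{\nu_1,S_2\times S_2}$. The double cover used in this second application is $\Delta(z)/z$, up to a projective transformation. Its critical points are $z=\pm(\disc f_0/\disc f_\infty)^{1/2}$, and these are rational functions of the ordered roots of $f_0$ and $f_\infty$. Hence the composite $P_\mu\dashrightarrow P_{\nu_2}/S_2$ lifts to $P_{\nu_2}$, and $\Gamma_\mu\subset\Gamma_{\nu_2}$.
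\end{proof}

\section{Congruence and non-congruence groups}\label{congruence}

\subsection{Monodromy matrices}\label{matrices}
Suppose that $\Sigma$ fixes $n$, and put $x_n=\infty$ and $t_i=\zeta^{a_i}$. The space $V$ is the first cohomology of $\bbP^1\setminus\{x_1,\dots,x_n\}$ with coefficients in the rank one local system with monodromies $t_i$. (The opposite sign convention conjugates all matrices and does not affect what follows.) Take standard loops with $\gamma_1\cdots\gamma_n=1$. Describing a cocycle $\xi$ by its values $\xi_i=\xi(\gamma_i)$, $i<n$, we obtain the lattice
$$\Lambda=R^{n-1}/R\,(1-t_1,\dots,1-t_{n-1}).$$
In all cases below some $1-t_i$ with $i<n$ is a unit, so $\Lambda$ is free. The elementary braid $s_i$ replaces $(\gamma_i,\gamma_{i+1})$ by $(\gamma_i\gamma_{i+1}\gamma_i^{-1},\gamma_i)$. It exchanges $t_i$ and $t_{i+1}$ and acts by
\begin{equation}\label{burau}
(\xi_i,\xi_{i+1})\longmapsto((1-t_{i+1})\xi_i+t_i\xi_{i+1},\ \xi_i),
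\end{equation}
with determinant $-t_i$. The braids with permutation in $\Sigma$ give a group $\calG\subset\GL(\Lambda)$ whose projective image is $\Gamma_{\mu,\Sigma}$. We shall use two observations.

\smallskip
(a) Let $\fr$ be a prime of $R$ with $t_i\equiv1 \bmod\fr$, where $1\le i\le n$. Then $\lambda_i(\xi)=\xi(\gamma_i)$ is a well defined linear form on $\Lambda/\fr\Lambda$. A braid takes each $\gamma_i$ to a conjugate of some $\gamma_k$, so it permutes these forms accordingly, up to scalars. It fixes $\gamma_n$, and hence it fixes $\lambda_n$ when this form is defined. If $i<n$ is fixed by $\Sigma$, then $\ker\lambda_i$ is the analogous module for the points other than $x_i$, and braids act on it by forgetting the $i$-th strand.

(b) Suppose that $\Gamma_{\mu,\Sigma}$ is a congruence group, and let $\mathfrak a\ne0$ be an ideal of $R$. If a subgroup of $\Gamma_{\mu,\Sigma}$ contains the images of all elements of $\calG$ which are scalar modulo $\mathfrak a$, then it is a congruence group. Indeed, for suitable $N\in\mathfrak a$ every element of $\SU(\Lambda)[N]$ is a unit multiple of an element of $\calG$.

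\smallskip
For $d=12$ we put $\fp=(1-\sqrt{-1})$ and $\fq=(1-\zeta^4)$. Then $\fp^2=(2)$, $\fq^2=(3)$, $R/\fp=\bbF_4$ and $R/\fq=\bbF_9$.

\subsection{Proposition}\label{positive}
{\it
The group $\Gamma_{(5^3,3^3)/12,\,S_3\times S_3}$ is a congruence group. So is $\Gamma_\mu$ for $\mu=(10,5,3^3)/12$, $(7^2,6,2^2)/12$ and $(8,5^2,3^2)/12$.
}

\begin{proof}
{\it Step} 1. We show that the subgroups in \eqref{r4} and \eqref{r5} are congruence groups. The larger groups are congruence groups by Corollary \ref{level}. For these, put the point of weight $7/12$ at infinity. All four branch points have $t_i\equiv\zeta^2 \bmod\fp$, and the point of weight $9/12$ has $t_i\equiv1$. By \ref{matrices} (a), $\Lambda/\fp\Lambda$ contains in both cases the reduction modulo 2 of the three-dimensional Burau representation of $B_4$ at $t=\zeta^2$, applied to the braid of the branch points.

This Burau representation identifies $B_4/\langle\!\langle s_1^3\rangle\!\rangle$ with the reflection group $G_{25}=3^{1+2}\rtimes\SL_2(\bbF_3)$ of order 648 (\cite{C}, \cite{ST}). The group $G_{25}$ has no non-trivial normal 2-subgroup, so reduction modulo 2 is injective on it. A braid which is scalar modulo $\fp$ is therefore central in $G_{25}$. By Remark \ref{hurwitz} it acts on the four cosets through a surjection $G_{25}\to\mathfrak A_4$, and so it acts trivially. Now apply \ref{matrices} (b).

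{\it Step} 2. Let $\mu=(3,3,3,5,10)/12$ and $\Sigma=S_3$. Normalizing $\xi_4=0$, we use $\xi_1,\xi_2,\xi_3$ as coordinates on $\Lambda$. By \ref{matrices} (a) a braid acts modulo $\fp$ by a monomial matrix, which is diagonal only if the braid is pure. By Step 1 and \ref{matrices} (b), $\Gamma_\mu$ is a congruence group.

{\it Step} 3. Keep this $\mu$ and take $\Sigma=\{1\}$. The off-diagonal entries of $g\in\calG$ lie in $\fp$, so its diagonal entries are multiplicative modulo 2. Hence
$$\chi(g)=\bigl((g_{11}/g_{33})^3,\ (g_{22}/g_{33})^3\bigr) \bmod 2$$
is a homomorphism from $\Gamma_\mu$ to an elementary abelian 2-group. Its kernel is a congruence group by \ref{matrices} (b). By \eqref{burau} the diagonals of $s_1^2$ and $s_2^2$ modulo 2 are $(\sqrt{-1},\sqrt{-1},1)$ and $(1,\sqrt{-1},\sqrt{-1})$. So the image of $\chi$ has order at least 4.

On the other hand, $\Gamma_\mu$ is generated by six full twists, one for each pair of strands, whose product is trivial. The three twists involving the fourth strand have order 3. So the largest elementary abelian 2-quotient of $\Gamma_\mu$ has order at most 4. It follows that every subgroup of index 2 contains $\ker\chi$ and is a congruence group. By \eqref{r2}, $\Gamma_{(7^2,6,2^2)/12}$ contains a subgroup of index at most 2 of $\Gamma_\mu$. Hence it is a congruence group.

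{\it Step} 4. Let $\mu=(3,3,5,5,8)/12$ and $\Sigma=S_2\times S_2$. By \eqref{r1} and Corollary \ref{level}, $\Gamma_{\mu,\Sigma}$ is a congruence group. Let $g\in\calG$ be scalar modulo $\fp\fq$. The forms $\lambda_1,\lambda_2$ modulo $\fp$ are independent, so the braid does not exchange the first two points. The form $\lambda_5$ modulo $\fq$ is non-zero and fixed, so $g\equiv1 \bmod \fq$. We have $t_i^2\equiv-1 \bmod\fq$ for $i\le4$, and hence $(\det g)^2$ is congruent to the sign of the permutation. So the permutation is even, and therefore trivial. By \ref{matrices} (b), $\Gamma_\mu$ is a congruence group.
\end{proof}

For the negative results we use Theorem \ref{uniform} to bound the level.

\subsection{Lemma}\label{primes}
{\it
Let $\mu$ be $(5^4,4)/12$, $(5^3,3,6)/12$ or $(3^3,14,13)/18$, and put $\ell=6,2,3$ respectively. Let $\Sigma=\Sigma_\mu$. Let $\theta$ be a homomorphism from $\Gamma_{\mu,\Sigma}$ to a finite solvable group whose kernel is a congruence group. Then, for some $k$, the induced map on $\calG$ factors through the image of $\calG$ in $\GL(\Lambda/\ell^k\Lambda)$.
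}

\begin{proof}
For a proper divisor $e$ of $d$, the $d$-th and $e$-th cyclotomic polynomials are coprime modulo a prime $p$ unless $d/e$ is a power of $p$. So $T\otimes\bbZ_p$ is an orthogonal summand of $L\otimes\bbZ_p$ unless $\rho$ has an eigenvalue of such an order $e$. Lemma \ref{eigen} excludes $e=4$ for the second weight and $e=9$ for the third. Hence $|A_T|$ divides a power of $\ell$.

Choose a power $N_1$ of $\ell$ divisible by $|A_T|$, and $N_2$ prime to $\ell$, such that $\theta$ kills $\SU(T)[N_1N_2]$. By Corollary \ref{level}, $\theta$ is defined on all of $\SU(T)[N_1]$. By strong approximation (\cite{PR}, Theorem 7.12), the group $\SU(T)[N_1]/\SU(T)[N_1N_2]$ is a continuous quotient of $\prod_{v\mid N_2}\SU(T_v)$, where $v$ runs over places of $K_0$.

At such a place $K/K_0$ is unramified, $T_v$ is unimodular of rank 3 after scaling the form, and the residue field $\bbF_q$ has $q\ge3$. So $\SU(T_v)$ reduces onto $\SL_3(\bbF_q)$ or $\SU_3(\bbF_q)$, which is perfect. The further quotients of its congruence filtration are copies of the Lie algebra, which has no non-zero invariant linear form. Therefore all finite continuous quotients of $\SU(T_v)$ are perfect. As the target of $\theta$ is solvable, $\theta$ kills $\SU(T)[N_1]$.

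Finally, an element of $\calG$ is a scalar multiple of a monodromy transformation of $T$. Both have a root of unity as determinant, so the scalar is a root of unity of $K$. Thus $\calG$ preserves the two commensurable lattices $\Lambda$ and $T$. For large $k$, its elements which are trivial on $\Lambda/\ell^k\Lambda$ lie in $\SU(T)[N_1]$.
\end{proof}

\subsection{Proposition}\label{negative}
{\it
For the seven weights \eqref{seven}, $\Gamma_\mu$ is not a congruence group.
}

\begin{proof}
In each case we assume the contrary. We write $\calG_2$ and $\calG_3$ for the images of $\calG$ modulo $2^k$ and $3^k$, with $k$ as in Lemma \ref{primes}.

{\it Case} (i) $\mu=(5^3,3,6)/12$. By Lemma \ref{primes}, the group $\Gamma_{\mu,S_3}/\Gamma_\mu=S_3$ is a quotient of $\calG_2$. The forms $\lambda_4,\lambda_5$ on the three-dimensional space $\Lambda/\fp\Lambda$ are independent, and they are eigenvectors for $\calG$. So $\calG$ is triangular modulo $\fp$, and $\calG_2$ has a normal 2-subgroup with abelian quotient. Such a group does not map onto $S_3$.

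{\it Case} (ii) $\mu=(10,7^3,5)/18$. Let $\calG$ be the group of the weight $(3^3,14,13)/18$, and let $\theta:\calG\to\mathfrak A_4$ be the action on the cosets in \eqref{r6}. It is surjective by Remark \ref{hurwitz}, and it factors through $\calG_3$ by Lemma \ref{primes}. Let $\fr$ be the prime over 3. Then $R/\fr=\bbF_3$ and $t_4\equiv1$. The elements acting trivially on $\ker\lambda_4$ and on the quotient line form a normal 3-subgroup of $\calG_3$. This subgroup is killed by $\theta$, because $\mathfrak A_4$ has no non-trivial normal 3-subgroup. The full twist $s_3^2$ acts trivially on $\ker\lambda_4$ by \ref{matrices} (a), and by $\pm1$ on the quotient. So $\theta(s_3^4)=1$. But $\theta(s_3^4)$ is a 3-cycle by Remark \ref{hurwitz}.

{\it Case} (iii) $\mu=(5^4,4)/12$. Here $\calG$ is the image of $B_4$, and $t_i=t=\zeta^5$ for $i\le4$. The map $\theta:\calG\to S_4$, $s_i\mapsto(i,i+1)$, factors through the image $\bar\calG$ of $\calG$ in $\calG_2\times\calG_3$. Let $J_2$ and $J_3$ be the kernels of the projections from $\bar\calG$ to $\calG_2$ and $\calG_3$. Their images are commuting normal subgroups of $S_4$.

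Suppose that $\theta(J_3)\neq1$. Then it contains the normal Klein four-group, which is its own centralizer and therefore contains $\theta(J_2)$. So the composite $\calG\to S_4\to S_3$ factors through $\calG_2$. As $S_3$ has no non-trivial normal 2-subgroup, it even factors through the reduction of $\calG$ modulo $\fp$. Now $(s_1-1)(s_1+t)=0$, and $t$ has order 3 modulo $\fp$. So $s_1^3=1$ modulo $\fp$, whereas $s_1$ maps to a transposition in $S_3$. This is impossible.

Thus $\theta$ factors through $\calG_3$. As in Case (ii), it then factors through the action on $\ker\lambda_5\subset\Lambda/\fq\Lambda$, since the action on the quotient line is trivial. Modulo $\fq$ we have $t^2=-1$, and $\lambda_5$ is proportional to $\xi_1+t\xi_2+t^2\xi_3+t^3\xi_4$. Its kernel has the basis $(t,-1,0,0)$, $(0,0,t,-1)$. In this basis $s_1={\rm diag}(-t,1)$ and $s_3={\rm diag}(1,-t)$, so $s_1s_3$ is scalar. But $\theta(s_1s_3)=(12)(34)$ is not central.

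{\it Case} (iv) $\mu=(7^2,4^2,2)/12$. By \eqref{r3}, $\Gamma_{(5^4,4)/12,\langle(12),(34)\rangle}$ is a congruence group. Its normal core in $\Gamma_{(5^4,4)/12,S_4}$ is $\Gamma_{(5^4,4)/12}$. This contradicts Case (iii).

{\it Case} (v) For the remaining three weights consider the collisions $\mu\to\mu'$, with $d=12$,
$$(7^2,2^5)\to(7^2,4,2^3)\to(7^2,4^2,2),\qquad(5^3,3^3)\to(6,5^3,3).$$
Let $\calB'\subset\calB$ be a mirror as in \ref{DMtheory} (b), and let $\Gamma''$ be the group induced on it by its stabilizer in $\Gamma_\mu$. Then $\calB'/\Gamma''$ maps birationally to the image of the divisor $P_{\mu'}$ in $P_\mu/\Sigma_0$. In each case the stabilizer of this divisor in $\Sigma_0$ acts on it as the group $\Sigma_0$ of $\mu'$. So $\Gamma''=\Gamma_{\mu'}$. The mirror is given by a non-degenerate $K$-subspace $V'\subset V$. The inclusion $\SU(V')\subset\SU(V)$ takes a suitable principal congruence subgroup into any given $\SU(\Lambda)[N]$. Hence if $\Gamma_\mu$ is a congruence group, so is $\Gamma_{\mu'}$. This contradicts Cases (iv) and (i).
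\end{proof}

\section{Deligne--Mostow's groups and $K3$ surfaces}

The following lemma applies to every subspace $W$ as in \ref{defK3}. No automorphism of the $K3$ surfaces is assumed.

\subsection{Lemma}\label{obstruction}
{\it
Suppose that, under some isomorphism $\calB\cong\calB(W)$, the group $\Gamma_W$ contains a subgroup of finite index of $\Gamma_\mu$. Then every $\Gamma_W[N]$ is a congruence group, and $\varphi(d)(n-2)\le22$.
}

\begin{proof}
The isomorphism of balls comes from a linear isomorphism $W\cong V\otimes_K\bbC$. Let $\mathbf G={\rm Res}_{K_0/\bbQ}\SU(V)$. This is a simply connected, almost $\bbQ$-simple group with non-compact real points. Let $\mathbf H\subset O(L\otimes\bbQ)\times\mathbf G$ be the Zariski closure of the group of pairs $(g,\gamma)\in O(L)\times\SU(\Lambda)$ such that
\begin{equation}\label{closed}
g(W)=W,\qquad g|W\in\bbC^*\cdot\gamma .
\end{equation}
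It is defined over $\bbQ$. By the hypothesis and \ref{DMtheory} (c), the elements $\gamma$ which occur form a subgroup of finite index of $\SU(\Lambda)$. This subgroup is Zariski dense in $\mathbf G$ by Borel's density theorem \cite{B}, so $\mathbf H\to\mathbf G$ is surjective. By Levi's theorem the map of Lie algebras has a section over $\bbQ$, and the section integrates because $\mathbf G$ is simply connected. We obtain a $\bbQ$-homomorphism $\iota:\mathbf G\to O(L\otimes\bbQ)$ whose graph lies in $\mathbf H$.

The conditions \eqref{closed} are Zariski closed, and $\mathbf G$ has no characters. So $\iota(\gamma)$ preserves $W$ and acts on it as $\gamma$. Since $\iota$ is defined over $\bbQ$, it takes some $\SU(\Lambda)[N']$ into the group of isometries of $L$ congruent to 1 modulo $N$. This proves the first assertion.

The group $\mathbf G_\bbC$ is a product of $\varphi(d)/2$ copies of $\SL_{n-2}$. The standard representations of the factors and their duals are the spaces $V\otimes_{K,\tau}\bbC$, for the $\varphi(d)$ embeddings $\tau$ of $K$. They are pairwise non-isomorphic because $n-2\ge3$, and they are Galois conjugate to each other. One of them occurs in $L\otimes\bbC$, so all of them do. Comparing dimensions gives the inequality.
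\end{proof}

\subsection{Main theorem}\label{Main}
{\it
Let $\mu$ be one of the $78$ arithmetic weights in the Deligne--Mostow list.

{\rm(1)} If $\mu$ is one of the $69$ weights not listed in \eqref{seven} and \eqref{two}, then $P_\mu/\Sigma_0\cong\calB/\Gamma_\mu$ is a moduli space of $K3$ surfaces, and $\Gamma_\mu$ is a congruence group. Its general point corresponds to a surface \eqref{surface} for a weight of Table $1$.

{\rm(2)} If $\mu$ is one of the seven weights \eqref{seven}, then $\calB/\Gamma_\mu$ is a finite cover of a moduli space of $K3$ surfaces. It is not itself one, and $\Gamma_\mu$ is not a congruence group. For the six weights with $d=12$, the quotient $P_\mu/\Sigma_\mu\cong\calB/\Gamma_{\mu,\Sigma_\mu}$ is a moduli space of $K3$ surfaces.

{\rm(3)} If $\mu$ is one of the two weights \eqref{two}, and $\Gamma$ is commensurable with $\Gamma_\mu$, then $\calB/\Gamma$ is not a moduli space of $K3$ surfaces.
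}

\begin{proof}
(1) By Corollary \ref{level} (2) and \ref{defcong}, it suffices to show that $\Gamma_\mu$ is a congruence group contained in $\Gamma_{\nu,\Sigma_\nu}$ for some $\nu$ in Table 1 with the same field $K$. For the 64 unstarred weights of Table 1 this is Corollary \ref{level} (1), with $\nu=\mu$. For $(10^2,7^2,2)/18$ and $(11,8^3,1)/18$ it follows from \eqref{r7}. For $(7^2,6,2^2)/12$, $(8,5^2,3^2)/12$ and $(10,5,3^3)/12$ the group is a congruence group by Proposition \ref{positive}. We take $\nu=\mu$ in the first of these cases, and use \eqref{r1} and \eqref{r5} in the other two.

(2) By Proposition \ref{negative}, $\Gamma_\mu$ is not a congruence group. So Lemma \ref{obstruction} excludes $\Gamma_W[N]\subset\Gamma_\mu\subset\Gamma_W$. Five of the weights with $d=12$ are in Table 1, and Corollary \ref{level} applies to $\Gamma_{\mu,\Sigma_\mu}$. For $(5^3,3^3)/12$ it applies by \eqref{r4} and Proposition \ref{positive}. For $(10,7^3,5)/18$, the inclusion \eqref{r6} makes $\calB/\Gamma_\mu$ a cover of degree 4 of a moduli space of $K3$ surfaces.

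(3) Here $\varphi(d)(n-2)=24$, and the assertion follows from Lemma \ref{obstruction}.
\end{proof}

\subsection{Remark}
For $(10,7^3,5)/18$ and the two weights \eqref{two} we have $\Sigma_0=\Sigma_\mu$. So these three remain exceptions however the points are symmetrized.

For the weights \eqref{two} more is true. Suppose that a family of $K3$ surfaces over a finite cover of a Zariski open subset of $P_\mu$ had periods spanning the space of hypergeometric functions of $\mu$, up to a common factor. The span $W$ of its period points would be preserved by the monodromy, which would act on $\bbP(W)$ as a subgroup of finite index of $\Gamma_\mu$. The proof of Lemma \ref{obstruction} uses nothing else about $W$, and would give $24\le22$. Hence no such family exists.

\end{document}
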